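# A direct proof of Nikiforov's bound on the spectral norm of a hypermatrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikiforov bounded the spectral $r$-norm of an $r$-matrix in terms of the slice sums through its nonzero entries. His proof uses a symmetric embedding, Lagrange multipliers and Perron–Frobenius theory for tensors. We prove the full theorem by one application of the arithmetic–geometric mean (AM–GM) inequality. We also determine the cases of equality and give short proofs of two other results from his paper.

## 1. The theorem and earlier work

Let $r\ge2$. An *$r$-matrix* is a complex array $A=(a_i)$ indexed by $i=(i_1,\dots,i_r)\in[n_1]\times\dots\times[n_r]$. For vectors $x_k\in\mathbb C^{n_k}$ with coordinates $x_k(s)$, and for $p\ge1$, put

$$
L_A(x_1,\dots,x_r)=\sum_i a_i\,x_1(i_1)\cdots x_r(i_r),
\qquad
\|A\|_p=\max_{|x_1|_p=\dots=|x_r|_p=1}|L_A(x_1,\dots,x_r)|.
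$$

Here $|\cdot|_p$ is the $\ell^p$ norm. The variables are conjugated in [7], which does not change $\|A\|_p$. The *support* and the *slice sums* of $A$ are

$$
E=\{i:a_i\ne0\},\qquad d_k(s)=\sum_{i:\ i_k=s}|a_i|.
$$

We exclude the trivial case $A=0$. The main theorem of [7] is the following.

**Theorem 1 (Nikiforov).** *Every nonzero complex $r$-matrix satisfies*

$$
\|A\|_r^r\le\max_{i\in E}\ d_1(i_1)\cdots d_r(i_r).
\tag{1}
$$

**Earlier work.** The weaker bound $\|A\|_r^r\le\prod_k\max_s d_k(s)$ is due to Schur [10] for $r=2$ and to Hardy, Littlewood and Pólya [2, Theorem 273] in general. The case $r=2$ of (1) is due to Kolotilina [3] and, independently, Nikiforov [6]. The only earlier proof of the full theorem that I know is the one in [7]. For matrices with entries $0$ and $1$, one can also deduce (1) from the hypergraph labeling method of Lu and Man [5]; see also Liu and Lu [4].

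**What is new.** The main contribution is the proof in Section 2, which uses only the triangle inequality and AM–GM. The device of inserting weights before applying a mean inequality is classical: it underlies the Schur test, and its AM–GM form appears in [4, 5]. The observation here is that, applied directly to $L_A$, it proves all of Theorem 1 with no preparation.

Section 3 compares the proofs. Sections 4 and 5 are supplements and are not needed for Theorem 1. They give the equality cases of (1), direct proofs of Theorems 17 and 2 of [7], and a solution of Conjecture 3 of [7] with the best exponent. Only the last item relies on a nonelementary result. Numbering in [7] refers to the 2016 preprint.

## 2. Proof of Theorem 1

Write the right side of (1) as $M^r$ with $M>0$, and let $|x_1|_r=\dots=|x_r|_r=1$. For $i\in E$ we have $0<d_1(i_1)\cdots d_r(i_r)\le M^r$. This and AM–GM give

$$
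\prod_{k=1}^r|x_k(i_k)|
\ \le\ M\left(\prod_{k=1}^r\frac{|x_k(i_k)|^r}{d_k(i_k)}\right)^{1/r}
\ \le\ \frac Mr\sum_{k=1}^r\frac{|x_k(i_k)|^r}{d_k(i_k)}.
\tag{2}
$$

Multiply by $|a_i|$ and sum over $i\in E$. The numbers $|a_i|$ with $i_k=s$ add up to $d_k(s)$, so the denominators cancel:

$$
|L_A(x_1,\dots,x_r)|
\ \le\ \sum_{i\in E}|a_i|\prod_{k=1}^r|x_k(i_k)|
\ \le\ \frac Mr\sum_{k=1}^r\ \sum_{s:\ d_k(s)>0}|x_k(s)|^r
\ \le\ M.
\tag{3}
$$

Hence $\|A\|_r\le M$. $\blacksquare$

## 3. Comparison with earlier arguments

After reducing to nonnegative $A$, the proof in [7] takes these steps.

1. It embeds $A$ in a symmetric $r$-partite matrix $B$ of order $n_1+\dots+n_r$, following [9].
2. It shows that a maximizer of the polynomial form of $B$ has equal norm on all parts (Theorem 15).
3. It uses Lagrange multipliers to express $\|A\|_r$ through that maximum (Proposition 9 and Theorem 16).
4. It identifies the maximum with the spectral radius of $B$ by a theorem of Qi. It then bounds that radius using the Perron–Frobenius theorem for tensors (Proposition 14).
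5. It applies the power mean inequality to obtain an intermediate bound (Theorem 17).
6. It deduces (1) by averaging.

Section 2 needs no counterpart of steps 1–4, and it replaces steps 5 and 6 by (2) and (3). It does not even use the existence of a maximizer, so it also works for countably infinite arrays, with suprema in place of maxima.

The labeling route for $0$–$1$ matrices first turns $A$ into an $r$-partite hypergraph. It then compares $\|A\|_r$ with the spectral radius of that hypergraph and applies the subnormal labeling lemma of [5] with labels $1/\deg v$. That lemma rests on the same kind of AM–GM step as (2). Our proof keeps this step alone, dispenses with the hypergraph and its spectral radius, and allows arbitrary complex entries.

Finally, the instance of AM–GM that we use is itself a special case of Theorem 1. Let $A$ be the $r\times\dots\times r$ array with ones on the diagonal and zeros elsewhere, so that $M=1$. Given $t_1,\dots,t_r\ge0$, take $x_k(s)=t_{k+s}^{1/r}$, with subscripts modulo $r$. By homogeneity, (1) gives

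$$
r(t_1\cdots t_r)^{1/r}=L_A(x_1,\dots,x_r)\le\prod_k|x_k|_r=t_1+\dots+t_r.
$$

So every proof of Theorem 1 also establishes the mean inequality on which ours relies.

## 4. Equality and the intermediate bound

Call $i,j\in E$ *adjacent* if $i_k=j_k$ for some $k$. A *component* of $E$ is a connected component of the resulting graph. Let $M$ be as in Section 2.

**Proposition 2.** *Equality holds in (1) if and only if there are a component $C$ of $E$ and complex numbers $u_k(s)$ of modulus one such that*

$$
\prod_k d_k(i_k)=M^r
\quad\text{and}\quad
a_i\prod_k u_k(i_k)=|a_i|
\qquad\text{for all }i\in C.
$$

*For nonnegative $A$, the second condition can be omitted.*

*Proof.* Suppose $\|A\|_r=M$. Take maximizing unit vectors, and multiply $x_1$ by a scalar of modulus one so that $L_A(x_1,\dots,x_r)=M$. Then equality holds throughout (3), and hence throughout (2) for every $i\in E$.

By the equality case of AM–GM, for each $i\in E$ the $r$ numbers $|x_k(i_k)|^r/d_k(i_k)$ coincide. The set of $i\in E$ for which their common value is positive is nonempty and closed under adjacency. It therefore contains a component $C$.

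On $C$, equality in the first step of (2) gives $\prod_kd_k(i_k)=M^r$. Equality in the first step of (3) gives $a_i\prod_kx_k(i_k)>0$. Take $u_k(s)=x_k(s)/|x_k(s)|$ when $x_k(s)\ne0$, and $u_k(s)=1$ otherwise.

Conversely, given $C$ and the $u_k$, let $W=\sum_{i\in C}|a_i|$. Put

$$
x_k(s)=u_k(s)\,\bigl(d_k(s)/W\bigr)^{1/r}
$$

if $s=i_k$ for some $i\in C$, and $x_k(s)=0$ otherwise. A slice that meets $C$ has all its nonzero entries in $C$. Hence $|x_k|_r=1$ for each $k$, and $L_A(x_1,\dots,x_r)=\sum_{i\in C}|a_i|M/W=M$.

For nonnegative $A$, the second condition holds with $u_k\equiv1$. $\blacksquare$

The cancellation in (3) also yields the sharper intermediate bound of [7].

**Proposition 3** ([7, Theorem 17]). *For every $k\in[r]$,*

$$
\|A\|_r^r\le\max_s T_k(s),
\qquad\text{where}\quad
T_k(s)=\sum_{i:\ i_k=s}|a_i|\prod_{j\ne k}d_j(i_j).
$$

*Proof.* Let $|x_1|_r=\dots=|x_r|_r=1$. By the triangle inequality,

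$$
|L_A(x_1,\dots,x_r)|\le
\sum_{i\in E}
\Bigl(|a_i|\,|x_k(i_k)|^r\prod_{j\ne k}d_j(i_j)\Bigr)^{1/r}
\prod_{j\ne k}\Bigl(\frac{|a_i|\,|x_j(i_j)|^r}{d_j(i_j)}\Bigr)^{1/r}.
$$

Summed over $E$, the expression in the first parentheses gives $\sum_sT_k(s)|x_k(s)|^r\le\max_sT_k(s)$. Each of the other $r-1$ expressions sums to at most $1$, as in (3). Hölder's inequality completes the proof. $\blacksquare$

The argument written in the preprint of [7] gives this bound for *some* $k$, which suffices for Theorem 1. The proof above gives it for *every* $k$, as stated there.

## 5. Symmetric nonnegative matrices

Now let $A$ be nonnegative and symmetric: all $n_k$ equal $n$, and $a_i$ is unchanged when $i_1,\dots,i_r$ are permuted. Its *$p$-spectral radius* is

$$
\eta^{(p)}(A)=\max\{|L_A(z,\dots,z)|:z\in\mathbb R^n,\ |z|_p=1\}.
$$

Clearly $\eta^{(p)}(A)\le\|A\|_p$. Theorem 2 of [7] says that equality holds for $p\ge r$. Conjecture 3 of [7] says that for each $r\ge3$ there is a $p_0(r)\in(1,2)$ such that equality holds for all $p\ge p_0(r)$.

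Nikiforov later obtained the range $p\ge2$ in [8], by replacing two of the vectors with their coordinatewise power mean. We apply his idea to all $r$ vectors at once.

**Theorem 4.** *Let $r\ge2$ and $p\ge1$.*

*(a) If $p\ge r$, then $\eta^{(p)}(A)=\|A\|_p$ for every nonnegative symmetric $r$-matrix $A$.*

*(b) More precisely, this identity holds for every such $A$ if and only if*

$$
p\ge p_0(r):=\frac{r\log r}{\log(r!)}.
$$

*Proof of (a).* Since $A$ is nonnegative, it suffices to bound $L_A$ on nonnegative vectors with $|x_1|_p=\dots=|x_r|_p=1$. Define

$$
z(s)=\Bigl(\frac1r\sum_{j=1}^r x_j(s)^p\Bigr)^{1/p},
$$

so that $|z|_p=1$. By the symmetry of $A$,

$$
L_A(x_1,\dots,x_r)=\sum_i a_i\,\frac1{r!}\sum_{\sigma\in S_r}\prod_{k=1}^r x_{\sigma(k)}(i_k).
$$

Thus $L_A(x_1,\dots,x_r)\le L_A(z,\dots,z)\le\eta^{(p)}(A)$ will follow once we show that, for every $i$,

$$
\frac1{r!}\sum_{\sigma\in S_r}\prod_{k=1}^r x_{\sigma(k)}(i_k)\le\prod_{k=1}^r z(i_k).
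\tag{4}
$$

If $\sigma$ is uniform on $S_r$, then each $\sigma(k)$ is uniform on $[r]$. Hölder's inequality therefore bounds the left side of (4) by

$$
\prod_{k=1}^r\Bigl(\frac1r\sum_{j=1}^r x_j(i_k)^r\Bigr)^{1/r}.
$$

For $p\ge r$, the $k$th factor is at most $z(i_k)$ by the power mean inequality. $\blacksquare$

Part (b) is an application of the following theorem of Bristiel and Caputo, which we do not reprove. It had been conjectured by Caputo, by Carlen, Lieb and Loss, and by Samorodnitsky.

**Permanent inequality** ([1, Corollary 1.14]). *If $p\ge1$ and $B$ is a nonnegative $r\times r$ matrix with rows $R_1,\dots,R_r$, then*

$$
\operatorname{per}B\le\max\Bigl\{1,\frac{r!}{r^{r/p}}\Bigr\}\prod_{k=1}^r|R_k|_p.
$$

*Proof of (b).* The condition $p\ge p_0(r)$ is equivalent to $r!/r^{r/p}\ge1$. Suppose it holds, and take $x_1,\dots,x_r$ and $z$ as above. For fixed $i$, let $B=(x_j(i_k))_{k,j\in[r]}$. Its $k$th row has $\ell^p$ norm $r^{1/p}z(i_k)$, so the permanent inequality gives

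$$
\operatorname{per}B\le r!\prod_kz(i_k).
$$

This is (4), and the identity follows as in (a).

Now suppose $p<p_0(r)$. Take $n=r$, and let $a_i=1$ if $i$ is a permutation of $(1,\dots,r)$ and $a_i=0$ otherwise. The standard basis vectors give $\|A\|_p\ge L_A(e_1,\dots,e_r)=1$. On the other hand, AM–GM gives

$$
\eta^{(p)}(A)=r!\max_{|z|_p=1}|z(1)\cdots z(r)|=\frac{r!}{r^{r/p}}<1.
\qquad\blacksquare
$$

For $r\ge3$ we have

$$
r!<r^r<\prod_{k=1}^rk(r+1-k)=(r!)^2,
$$

so $1<p_0(r)<2$. Thus Conjecture 3 of [7] holds, and $p_0(r)$ is the least exponent for which it does.

## References

1. A. Bristiel and P. Caputo, Entropy inequalities for random walks and permutations, *Ann. Inst. Henri Poincaré Probab. Stat.* 60 (2024); arXiv:2109.06009.
2. G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, Cambridge University Press, 1934.
3. L. Yu. Kolotilina, Bounds for the singular values of a matrix involving its sparsity pattern, *J. Math. Sci.* 137 (2006), 4794–4800.
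4. L. Liu and L. Lu, The $\alpha$-normal labeling method for computing the $p$-spectral radii of uniform hypergraphs, arXiv:1803.06385.
5. L. Lu and S. Man, Connected hypergraphs with small spectral radius, *Linear Algebra Appl.* 509 (2016), 206–227.
6. V. Nikiforov, Revisiting Schur's bound on the largest singular value, preprint, 2007.
7. V. Nikiforov, Combinatorial methods for the spectral $p$-norm of hypermatrices, *Linear Algebra Appl.* 529 (2017), 324–354; arXiv:1605.08665.
8. V. Nikiforov, The $p$-norm of hypermatrices with symmetries, arXiv:1906.10787.
9. S. Ragnarsson and C. F. Van Loan, Block tensors and symmetric embeddings, *Linear Algebra Appl.* 438 (2013), 853–874.
10. I. Schur, Bemerkungen zur Theorie der beschränkten Bilinearformen mit unendlich vielen Veränderlichen, *J. Reine Angew. Math.* 140 (1911), 1–28.
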